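\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{thr}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title{On integrable cases of the Chaplygin sphere\\ in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonholonomic Chaplygin sphere on a plane under the action of a solenoidal
field, a potential field and magnetization by rotation. We find a solenoidal field in which a
sphere with three different moments of inertia is integrable on all levels of the area integral.
This is a nonholonomic counterpart of the Steklov--Rubanovsky case of the Kirchhoff equations.
We also obtain two further integrable families, one of which does not conserve the mechanical
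energy. We then determine all smooth solenoidal fields, all smooth potentials and all constant
symmetric magnetization matrices for which the triaxial sphere has a complete set of integrals of
degree at most two in the momenta. As a by-product we show that a rigid body system which was
expected to be of Steklov--Lyapunov type reduces to the Zhukovsky--Volterra top.
\end{abstract}

\section{Introduction}

The rotation of a charged rigid body in a uniform magnetic field, known as the Grioli problem, is
governed by the same equations as the motion of a body in an ideal fluid~\cite{bm01}. For a body
with three different moments of inertia, the classical cases with an additional quadratic integral
are those of Clebsch and Steklov. Rubanovsky added a gyrostatic moment to the Steklov
case~\cite{rub68}. Yehia extended the Clebsch case to nonlinear fields by shifting the angular
velocity along the direction of the field~\cite{yeh97}.

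If the body is magnetized by its own rotation (the Barnett--London effect), the energy is in
general not conserved. Kozlov found an integrable case of this problem for a spherical tensor of
inertia~\cite{koz85}. Further linear and quadratic integrals are discussed in~\cite{ols00,it22}.

Less is known for the Chaplygin sphere, a balanced inhomogeneous ball that rolls on a plane
without slipping. Besides the free motion~\cite{ch03}, it is integrable with a gyrostat
(Markeev~\cite{mar86}) and in the Brun field (Kozlov~\cite{koz85b}). These are the analogues of the
Euler, Zhukovsky and Clebsch cases. To our knowledge, they are the only cases of the triaxial
sphere in such fields that were known to be integrable on all levels of the area integral.
Tsiganov conjectured that the Steklov--Lyapunov system also has a nonholonomic counterpart, and
suggested looking for it by separation of variables~\cite{ts11}.

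Borisov and Tsiganov~\cite{bt19} proved that the sphere in an arbitrary solenoidal field keeps its
energy integral, its invariant measure and the conformally Hamiltonian form found in~\cite{bm01a}.
Such a system is one integral short of being integrable. They also studied the Barnett--London
effect for the sphere, but the integrable cases that they obtained are holonomic. Later work has
treated the Routh sphere in a magnetic field~\cite{bt20}, the Hamiltonization of nonholonomic systems
with gyroscopic terms~\cite{gn23}, and magnetic flows related to rolling without
twisting~\cite{dgj23}.

In this paper we supply the missing integral whenever a quadratic one exists. We construct a
nonholonomic Steklov--Rubanovsky case, a nonholonomic version of Yehia's family, and an integrable
sphere whose mechanical energy is not conserved. Then we prove that the model of~\cite{bt19} has
no other quadratically integrable cases with three different moments of inertia. No ansatz is made
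for the solenoidal field, the potential or the coefficients of the integrals.

On one level of the area integral, and after a change of time, our conservative systems are
Hamiltonian systems on a surface with a magnetic term. Large local families of such systems with a
quadratic integral are known~\cite{ms05,yeh09}, and may contain our reduced systems. The question
studied here is different: the kinetic energy is that of the rolling sphere, and one and the same
pair of globally defined fields must work on all levels.

The rest of this section fixes the equations and the notation. Section~\ref{sec2} contains the
three integrable families. In Section~\ref{sec3} we prove the classification theorem and apply it to
a uniform field.

\subsection{Equations of motion}

Let $I=\diag(I_1,I_2,I_3)$, $I_k>0$, be the tensor of inertia, $d\geq0$ the product of the mass and
the squared radius, and $E$ the unit matrix. Put
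\[
J=I+dE,\qquad A=J^{-1}=\diag(a_1,a_2,a_3).
\]
In the body frame the unit vertical vector $\gamma\in S^2$, the angular velocity $\omega$ and the
angular momentum $M$ about the contact point are related by
\[
M=J\omega-d(\omega,\gamma)\gamma,\qquad \omega=A_\gamma M,\qquad
A_\gamma=A+\frac{d}{g^2}\,A\gamma\otimes A\gamma,\qquad g=\sqrt{1-d(\gamma,A\gamma)}.
\]
Following~\cite{bt19}, we study the equations
\begin{equation}\label{eqm}
\dot M=(M+b)\times\omega+C\omega\times\gamma+\gamma\times\nabla V,\qquad
\dot\gamma=\gamma\times\omega
\end{equation}
on $\mathbb R^3\times S^2$. Here $V(\gamma)$ is a smooth potential and $C$ is a constant symmetric
matrix that describes the magnetization. The smooth field $b(\gamma)$ is solenoidal, which means that
$(\mathrm{rot}\,b,\gamma)=0$, or equivalently that $(b,\dd\gamma)=\dd e$ for a function $e$ on $S^2$.
A uniform magnetic field and a gyrostat give $b=B\gamma+\alpha$ with a symmetric matrix $B$. At $d=0$
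we have a rigid body with a fixed point.

Equations~\eqref{eqm} always have the area integral
\[
G=(M,\gamma)+e(\gamma).
\]
At $C=0$ they are conformally Hamiltonian and have the energy integral and the invariant
measure~\cite{bt19}
\begin{equation}\label{meas}
H=H_0+V,\quad H_0=\tfrac12(M,\omega),\qquad\qquad g^{-1}\dd\gamma\,\dd M .
\end{equation}
If $I$ is not a scalar matrix, any three integrals with leading terms $(M,\gamma)$, $H_0$ and $M^2$
are functionally independent, because $(\gamma,\omega\times M)\not\equiv0$. Together with an invariant
measure they give integrability by quadratures, by the Euler--Jacobi theorem~\cite{koz85b}.

We use the constants
\[
\delta=\det J,\qquad \tau=\tr I+d,\qquad K=\tau E-2I=(\tr J)E-2J,\qquad N=\tau E-I,
\]
and the following functions on the sphere:
\[
r=(\gamma,I\gamma),\qquad p=\delta(\gamma,A\gamma),\qquad n=\gamma\times I\gamma,\qquad X=g^{-1}A\gamma .
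\]
For a symmetric matrix $Q$, invertible in the second formula,
\begin{equation}\label{cross}
Qx\times y+x\times Qy=\bigl((\tr Q)E-Q\bigr)(x\times y),\qquad Qx\times Qy=\det Q\;Q^{-1}(x\times y).
\end{equation}
We apply these formulas to $J$, to $A$ and to $A_\gamma^{-1}=J-d\,\gamma\otimes\gamma$. The last matrix has
determinant $\delta g^2$ and maps $\gamma$ to $I\gamma$. Since $\gamma\times M=\gamma\times J\omega$, we get
\begin{gather}
I\gamma\times\omega+\gamma\times M=N\dot\gamma,\qquad K\gamma\times\omega+K\dot\gamma=2\gamma\times M,\qquad
I\gamma\times M=\delta g^2A_\gamma\dot\gamma,\label{id1}\\
J(\gamma\times M)=\delta A\gamma\times\omega,\qquad Jn=\delta A\gamma\times\gamma,\qquad
(\omega,n)=-\tfrac12\dot r,\qquad (M,n)=\tfrac12\dot p.\label{id2}
\end{gather}
Directly from the definitions we also have
\begin{equation}\label{id3}
\dd X=g^{-1}A_\gamma\,\dd\gamma,\qquad A_\gamma Jx=x+\frac{d}{g^2}(\gamma,x)A\gamma .
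\end{equation}

\section{Integrable deformations of the Chaplygin sphere}\label{sec2}

\subsection{Nonholonomic Steklov--Rubanovsky case}

At $d=0$ the Steklov--Rubanovsky case can be written as $b=\nu A\gamma+\alpha$, $V=0$. To pass to the
rolling sphere it is enough to divide $A\gamma$ by the reducing multiplier $g$.

\begin{thr}\label{t1}
For any $\nu\in\mathbb R$ and $\alpha\in\mathbb R^3$, equations~\eqref{eqm} with
\begin{equation}\label{case1}
C=0,\qquad b=\frac{\nu A\gamma}{\sqrt{1-d(\gamma,A\gamma)}}+\alpha,\qquad V=0
\end{equation}
have the invariant measure~\eqref{meas} and the first integrals
\[
H=\tfrac12(M,\omega),\qquad G=(M+\alpha,\gamma)+\frac{\nu(\gamma,A\gamma)}{1+g},\qquad F=M^2+2(M,b).
\]
\end{thr}

\noindent\emph{Proof.} The differential of $(\gamma,A\gamma)/(1+g)$ is $(X,\dd\gamma)$. Thus $b$ is
solenoidal, and only $F$ needs to be checked. By~\eqref{id3} and the symmetry of $A_\gamma$,
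\[
\tfrac12\dot F=\bigl(M+b,(M+b)\times\omega\bigr)+(M,\dot b)
=\nu g^{-1}(M,A_\gamma\dot\gamma)=\nu g^{-1}(\omega,\gamma\times\omega)=0.\qquad\square
\]

So, for a non-scalar $I$, the system is integrable by quadratures, and after the change of time
$\dd t'=\dd t/g$ it is Liouville integrable. At $\nu=0$ we recover Markeev's case.

\subsection{Shifts of the angular velocity}

The following substitution is due to Yehia in the holonomic case~\cite{yeh97}.

\begin{lem}\label{lshift}
For a smooth function $f(\gamma)$, the substitution $\omega=\omega'+f\gamma$, $M=M'+fI\gamma$
transforms~\eqref{eqm} into $\dot\gamma=\gamma\times\omega'$, $\omega'=A_\gamma M'$ and
\[
\dot M'=(M'+b')\times\omega'+C\omega'\times\gamma
+\gamma\times\Bigl(\nabla V+(M',\gamma)\nabla f-f\,(b+C\gamma+fI\gamma)\Bigr),
\]
where $b'=b-fK\gamma+I\gamma\times(\nabla f\times\gamma)$.
\end{lem}

\noindent\emph{Proof.} We substitute in $\dot M'=\dot M-fI\dot\gamma-\dot fI\gamma$. By~\eqref{id1} and
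$N-I=K$,
\[
M'\times\gamma+I\gamma\times\omega'-I\dot\gamma=K\dot\gamma-2\gamma\times M'=-K\gamma\times\omega'.
\]
Since $\dot f=(\nabla f\times\gamma,\omega')$ and $(I\gamma,\omega')=(M',\gamma)$, we also have
\[
-\dot fI\gamma=\bigl(I\gamma\times(\nabla f\times\gamma)\bigr)\times\omega'+(M',\gamma)\,\gamma\times\nabla f .
\]
The remaining terms need no transformation. $\square$

\medskip
For constant $f=\kappa$ we obtain a version of Larmor's theorem: the equations keep their form, with
\begin{equation}\label{larmor}
b\to b-\kappa K\gamma,\qquad C\to C,\qquad
V\to V-\kappa e-\frac\kappa2(\gamma,C\gamma)-\frac{\kappa^2}{2}\,r .
\end{equation}
The equations do not change at all under
\begin{equation}\label{gauge}
b\to b+\lambda\gamma,\qquad C\to C+\lambda E,\qquad V\to V+\mathrm{const}.
\end{equation}
We call two systems \emph{equivalent} if they are related by~\eqref{larmor} and~\eqref{gauge}.

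\begin{thr}\label{t2}
For any $\rho,\epsilon\in\mathbb R$, equations~\eqref{eqm} with
\begin{equation}\label{case2}
C=0,\qquad b=\rho\bigl(2I\gamma\times(I\gamma\times\gamma)-rK\gamma\bigr),\qquad
V=\tfrac12\bigl(\epsilon r-\rho^2r^3\bigr)
\end{equation}
have the invariant measure~\eqref{meas} and the first integrals $H$,
\[
G=(M,\gamma)+\rho r^2,\qquad F=(M+\rho rI\gamma)^2+(2\rho G-\epsilon)\,p .
\]
\end{thr}

\noindent\emph{Proof.} Up to a multiple of $\gamma$ we have $b=4\rho rI\gamma$, so $b$ is solenoidal and
$e=\rho r^2$. Lemma~\ref{lshift} with $f=-\rho r$ gives $b'=0$, $(M',\gamma)=G$ and
\[
\dot M'=M'\times\omega'+(\epsilon-2\rho G)\,n .
\]
By~\eqref{id2}, the derivative of $M'^2$ is $(\epsilon-2\rho G)\dot p$. $\square$

\medskip
At $\rho=0$ this is Kozlov's case of the Brun field, and at $d=0$ it is Yehia's extension of the
Clebsch case.

\subsection{An integrable case without conservation of the mechanical energy}

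Now let the magnetic moment be $\mu KM$, so that it is linear in the angular momentum, and take the
linear field $b=2\mu\delta A\gamma$. We have $(\tr K)E-K=2J$, so \eqref{cross} and~\eqref{id2} give
\begin{equation}\label{torque}
2\mu\delta A\gamma\times\omega+\mu KM\times\gamma=\mu K\gamma\times M .
\end{equation}
Adding the Brun potential $V=\epsilon r/2$, we arrive at the equations
\begin{equation}\label{eq3}
\dot M=M\times(\omega-\mu K\gamma)+\epsilon\,\gamma\times I\gamma,\qquad \dot\gamma=\gamma\times\omega .
\end{equation}

\begin{thr}\label{t3}
For any $d\geq0$ and $\mu,\epsilon\in\mathbb R$, equations~\eqref{eq3} have the invariant
measure~\eqref{meas} and the first integrals
\[
\widetilde H=H_0+\mu(M,I\gamma)+\frac{\mu^2\tau}{2}\,p+\frac\epsilon2\,r,\qquad
G=(M,\gamma)+\mu p,\qquad F=M^2-\epsilon p .
\]
\end{thr}

\noindent\emph{Proof.} The term $\mu K\gamma\times M$ has zero divergence in $M$, so it does not affect
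the measure. Note that $\gamma\times K\gamma=-2n$ and $I\gamma\times K\gamma=-\tau n$.
Using~\eqref{id1} and~\eqref{id2}, we find
\begin{align*}
\frac{\dd}{\dd t}(M,\gamma)&=-2\mu(M,n)=-\mu\dot p,\qquad\qquad
\frac{\dd}{\dd t}M^2=2\epsilon(M,n)=\epsilon\dot p,\\
\dot H_0&=-\mu(M,K\gamma\times\omega)+\epsilon(\omega,n)=\mu(M,K\dot\gamma)-\tfrac12\epsilon\dot r,\\
\frac{\dd}{\dd t}(M,I\gamma)&=(M,I\dot\gamma-I\gamma\times\omega)-\mu\tau(M,n)
=-(M,K\dot\gamma)-\tfrac12\mu\tau\dot p .\qquad\square
\end{align*}

At $d=0$ we have $M=J\omega$, and~\eqref{eq3} is the system~\eqref{eqm} with
\begin{equation}\label{case3}
d=0,\qquad C=\mu JK,\qquad b=2\mu\delta A\gamma,\qquad V=\tfrac12\epsilon r .
\end{equation}
We have not compared this holonomic case with the lists in~\cite{ols00,it22} and claim no priority
for it. For $d>0$ the magnetic moment $\mu KM$ is not of the form $C\omega$ with constant $C$, so
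Theorem~\ref{t3} then concerns a modification of the model~\eqref{eqm}.

\section{Quadratic integrals and the Barnett--London effect}\label{sec3}

We call the system~\eqref{eqm} \emph{quadratically integrable} if it has three functionally
independent first integrals on $\mathbb R^3\times S^2$ that are polynomials in $M$ of degree at most
two, with coefficients smooth in $\gamma$. This property is preserved by equivalence. We assume
neither an invariant measure nor conservation of energy.

\begin{thr}\label{t4}
Let $I_1,I_2,I_3$ be pairwise distinct and $d\geq0$. Let $b$ be a smooth solenoidal field, $V$ a smooth
potential and $C$ a constant symmetric matrix. The system~\eqref{eqm} is quadratically integrable if
and only if it is equivalent to one of the systems~\eqref{case1}, \eqref{case2}, \eqref{case3}.
\end{thr}

Sufficiency was proved in Section~\ref{sec2}. In the next two subsections we prove necessity, so the
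$I_k$ are distinct there.

Let $\Sigma$ be the sphere without the six points on the principal axes. It is connected, and
$n\neq0$ on it. In the open octants $\gamma_1\gamma_2\gamma_3\neq0$ the vectors $\gamma,I\gamma,A\gamma$
are linearly independent. Hence $r,p$ are coordinates in each octant, and by~\eqref{id2} the vectors
$n,Nn$ form a basis of the tangent plane there. By the \emph{skew part} of a vector-valued one-form
$D$ we mean the two-form $(D\xi,\eta)-(D\eta,\xi)$. It vanishes if $D=Q\,\dd\gamma$ with symmetric
$Q$, and it equals $\dd(S,\dd\gamma)$ if $D=\dd S$.

\subsection{Leading terms of the integrals}

\begin{lem}\label{lalg}
Let $U$ be a smooth vector function and $D$ a smooth vector-valued one-form on $S^2$ such that
$(M,D\dot\gamma-U\times\omega)=0$ for all $M$. Then there are smooth functions $u,z,w$ on $\Sigma$ such that
\[
U=uI\gamma+z\gamma,\qquad D=(zE+uN+wA_\gamma)\,\dd\gamma .
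\]
\end{lem}

\noindent\emph{Proof.} The linear map $M\mapsto D\dot\gamma-U\times\omega$ is skew-symmetric, so it has
the form $M\mapsto y\times M$. At $\omega=\gamma$ we have $M=I\gamma$ and $\dot\gamma=0$, whence
$\gamma\times U=y\times I\gamma$. Therefore $(y,n)=0$, that is, $y=u\gamma+y_1I\gamma$, and then
$U=uI\gamma+z\gamma$. Thus
\[
D\dot\gamma=z\dot\gamma+u(I\gamma\times\omega+\gamma\times M)+y_1I\gamma\times M,
\]
and it remains to use~\eqref{id1}. $\square$

\medskip
We need one more identity. Apply the expansion
\[
(x_1\times x_2,x_3)\,y=(y,x_1)\,x_2\times x_3+(y,x_2)\,x_3\times x_1+(y,x_3)\,x_1\times x_2
\]
with $(x_1,x_2,x_3,y)$ equal to $(\gamma,I\gamma,M,\gamma)$ and to $(\gamma,I\gamma,\omega,I\gamma)$, and
subtract the results. Since $(M,\gamma)=(\omega,I\gamma)$, formulas \eqref{id1} and~\eqref{id2} give
\begin{equation}\label{key}
I\gamma\,\dd r+\gamma\,\dd p=2\bigl(|I\gamma|^2E-rN+\delta g^2A_\gamma\bigr)\dd\gamma .
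\end{equation}
Up to a constant factor, this is the only identity of its kind.

\begin{lem}\label{lrig}
If smooth functions on $\Sigma$ satisfy
\[
I\gamma\,\dd s_1+\gamma\,\dd s_0=(k_0E+k_1N+wA_\gamma)\,\dd\gamma,
\]
then there is a constant $\rho$ such that
\[
\dd s_1=\rho\,\dd r,\qquad \dd s_0=\rho\,\dd p,\qquad k_0=2\rho|I\gamma|^2,\qquad k_1=-2\rho r .
\]
\end{lem}

\noindent\emph{Proof.} Subtract~\eqref{key} multiplied by the function $\rho=w/(2\delta g^2)$:
\[
I\gamma\,(\dd s_1-\rho\,\dd r)+\gamma\,(\dd s_0-\rho\,\dd p)=(l_0E+l_1N)\,\dd\gamma,
\]
where $l_0=k_0-2\rho|I\gamma|^2$ and $l_1=k_1+2\rho r$. The scalar product with $n$ gives
$(l_0n+l_1Nn,\dd\gamma)=0$. So $l_0=l_1=0$ in the octants, and by continuity on $\Sigma$. The left-hand
side then vanishes, which gives the formulas for $\dd s_1$ and $\dd s_0$. Differentiating them, we get
$\dd\rho\wedge\dd r=\dd\rho\wedge\dd p=0$, so $\rho$ is constant. $\square$

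\medskip
The next lemma determines when the work of the magnetization torque can be compensated by a term
linear in $M$.

\begin{lem}\label{lenergy}
Let $C$ be a constant symmetric matrix and $S(\gamma)$ a smooth vector function such that
\begin{equation}\label{en2}
(C\omega,\dot\gamma)+(M,\dot S-S\times\omega)=0\quad\mbox{for all $M$.}
\end{equation}
Then $C=\lambda E+\mu JK$ and $S=\mu I\gamma+z\gamma$, where $\lambda,\mu,z$ are constants and $\mu d=0$.
\end{lem}

\noindent\emph{Proof.} Lemma~\ref{lalg} with $U=S$ and $D=\dd S+A_\gamma C\,\dd\gamma$ gives
$S=uI\gamma+z\gamma$ and
\begin{equation}\label{en3}
I\gamma\,\dd u+\gamma\,\dd z=(uK+wA_\gamma-A_\gamma C)\,\dd\gamma .
\end{equation}
The skew part of this equation is
\begin{equation}\label{en4}
\tfrac12(\dd u\wedge\dd r)(\xi,\eta)=(A_\gamma C\eta,\xi)-(A_\gamma C\xi,\eta).
\end{equation}

First we show that $C$ is diagonal. Near the point $(0,0,1)$ the form
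\[
(S,\dd\gamma)=u\bigl((I_1-I_3)\gamma_1\dd\gamma_1+(I_2-I_3)\gamma_2\dd\gamma_2\bigr)
\]
is smooth, so $u\gamma_1$ extends smoothly to this point. It vanishes on the line $\gamma_1=0$, so $u$
itself extends smoothly. Since $\dd r=0$ at this point, \eqref{en4} gives $(a_1-a_2)c_{12}=0$.
The other axes give $c_{13}=c_{23}=0$.

The matrices $E,J,JK$ form a basis of the diagonal matrices, so we may write
$C=\lambda E+\lambda_1J+\mu JK$. We have $K=2N-\tau E$ and $(\gamma,K\dd\gamma)=-\dd r$.
By~\eqref{id3}, equation~\eqref{en3} becomes
\begin{equation}\label{en5}
I\gamma\,\dd u+\gamma\,\dd z=\bigl(k_0E+k_1N+(w-\lambda)A_\gamma\bigr)\dd\gamma
+\frac{\mu d}{g^2}\,A\gamma\,\dd r,
\end{equation}
with $k_0=-\tau(u-\mu)-\lambda_1$ and $k_1=2(u-\mu)$.

Next we show that $\mu d=0$. Work in one octant. In the coordinates $r,p$ the skew part
of~\eqref{en5} reads
\begin{equation}\label{log}
\frac{\partial u}{\partial p}=-\frac{\mu d}{\delta-pd}\,.
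\end{equation}
On the other hand, subtract from~\eqref{en5} the identity~\eqref{key} multiplied by
$\rho=(w-\lambda)/(2\delta g^2)$, and take the scalar product with $n$. With $l_0,l_1$ as in the proof of
Lemma~\ref{lrig}, we get
\[
(l_0n+l_1Nn,\dd\gamma)=-\frac{\mu d}{g^2}\,(n,A\gamma)\,\dd r .
\]
Hence $l_0$ and $l_1$ are rational functions of $\gamma$. Eliminating $\rho$, we find
\[
rl_0+|I\gamma|^2l_1=-(\gamma,IK\gamma)(u-\mu)-\lambda_1r,
\]
and $(\gamma,IK\gamma)\not\equiv0$. So $u$ is rational in $\gamma$. The squares $\gamma_k^2$ are affine
functions of $r,p$, so $u$ is algebraic in $r,p$. If $\mu d\neq0$, then~\eqref{log} gives
$u=\mu\ln(\delta-pd)+f(r)$, which is not algebraic in $p$. Therefore $\mu d=0$.

Now Lemma~\ref{lrig} applies to~\eqref{en5}. It gives $\dd u=\rho\,\dd r$ and $u-\mu=-\rho r$ with the same
constant $\rho$. Hence $\rho=0$ and $u=\mu$, and then $\lambda_1=0$ and $\dd z=0$. $\square$

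\begin{lem}\label{lfree}
For the free sphere, $b=0$, $C=0$, $V=0$, every integral that is a linear form in $M$ is a constant
multiple of $(M,\gamma)$. Every integral that is a quadratic form in $M$ is a linear combination of
$H_0$, $M^2$ and $(M,\gamma)^2$ with constant coefficients.
\end{lem}

\noindent\emph{Proof.} The first statement is Lemma~\ref{lenergy} at $C=0$.

In the time $\dd t'=\dd t/g$ the free equations are Hamiltonian~\cite{bm01a}, and on the level
$(M,\gamma)=0$ the substitution $M=gL$ turns their bracket into the standard bracket on
$T^*S^2$, see~\cite{ts12}. So on this level we have a geodesic flow with Hamiltonian $H_0$.
By~\eqref{id1},
\[
\delta g^2(\dot\gamma,A_\gamma\dot\gamma)=(\gamma\times\omega,I\gamma\times M)=2rH_0-(M,\gamma)^2,
\]
so the metric is $\delta h/r$ with $h=(\dd\gamma,A_\gamma\dd\gamma)$.

We compute its curvature at $(0,0,1)$. Put $x=\gamma_1$, $y=\gamma_2$. Up to terms of order four in $x,y$,
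\[
h=a_1\dd x^2+a_2\dd y^2+a_3(x\dd x+y\dd y)^2
+\frac{d}{1-da_3}\bigl((a_1-a_3)x\dd x+(a_2-a_3)y\dd y\bigr)^2 .
\]
At the origin the curvature $\mathcal K_h$ and the Laplacian $\Delta_h$ of $h$ satisfy
\[
I_3\mathcal K_h=J_1J_2+d(J_3-J_1-J_2),\qquad \tfrac12I_3\Delta_h\ln r=J_1(J_1-J_3)+J_2(J_2-J_3).
\]
The curvature of $\delta h/r$ is $\mathcal K=r(\mathcal K_h+\frac12\Delta_h\ln r)/\delta$. The same
calculation holds on each axis, and on the $k$th axis it gives
\[
\delta\,\mathcal K=(\tr J-J_k)^2+d(2J_k-\tr J)-(J_1J_2+J_2J_3+J_3J_1).
\]
A monic quadratic polynomial cannot take one value at three different points, so the curvature is
not constant.

We now use a theorem of Kiyohara~\cite{kiy91}, see also~\cite[Section~2.2]{mat12}: if the geodesic flow of a
smooth Riemannian metric on $S^2$ has three linearly independent integrals that are quadratic forms in
the momenta (the Hamiltonian included), then the metric has constant curvature. The forms $H_0$ and $M^2$
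are linearly independent on the level $(M,\gamma)=0$. So, after subtracting a combination of them, a
given quadratic integral vanishes on this level and has the form $(M,\gamma)(M,S)$ with smooth $S$.
The factor $(M,S)$ is an integral, and the first statement completes the proof. $\square$

\subsection{Proof of the classification theorem}

Let~\eqref{eqm} be quadratically integrable. The part of highest degree in $M$ of any integral is an
integral of the free sphere, and an integral of degree zero is constant. By Lemma~\ref{lfree}, an
integral of degree at most two is determined, up to a combination of $1,G,G^2$, by the coefficients
of $H_0$ and $M^2$ in its quadratic part. Three independent integrals can therefore exist only if there are
integrals
\[
F_1=H_0+(M,S_1)+R_1,\qquad F_2=\tfrac12M^2+(M,S)+R,
\]
where $S_1,S,R_1,R$ depend only on $\gamma$.

\paragraph{The magnetization matrix.}
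The terms of degree two in $\dot F_1=0$ give~\eqref{en2} for $S_1$. We apply Lemma~\ref{lenergy},
use~\eqref{gauge}, and subtract a multiple of $G$ from $F_1$. This allows us to assume that
\[
C=\mu JK,\qquad \mu d=0,\qquad S_1=\mu I\gamma .
\]
Put $\beta=b-2\mu\delta A\gamma$, which is again a solenoidal field. By~\eqref{torque},
\[
\dot M=M\times\omega+\mu K\gamma\times M+\beta\times\omega+\gamma\times\nabla V .
\]

Suppose that $\mu\neq0$, and take $\widetilde H$ from Theorem~\ref{t3} with $\epsilon=0$. Then
$F_1=\widetilde H+R_2(\gamma)$, and the terms of degree one in $\dot F_1=0$ give
$\mu(\omega,I\gamma\times\beta)=\dot V-\dot R_2$. Putting $\omega=\gamma$, we get $(\beta,n)=0$. Thus
$\beta=\beta_1I\gamma+\beta_0\gamma$ on $\Sigma$, and by~\eqref{id2} the same equation becomes
$\mu\beta_0\,\dd r=2\dd(V-R_2)$. We have proved that
\begin{equation}\label{mucond}
\mu\neq0\quad\Longrightarrow\quad \beta=\beta_1I\gamma+\beta_0\gamma,\qquad \dd\beta_0\wedge\dd r=0 .
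\end{equation}

For any $\mu$, the terms of degree two in $\dot F_2=0$ give $(M,\dot S-(S-\beta)\times\omega)=0$. By
Lemma~\ref{lalg},
\begin{equation}\label{main}
S-\beta=uI\gamma+z\gamma,\qquad \dd S=(zE+uN+wA_\gamma)\,\dd\gamma\qquad\mbox{on }\Sigma .
\end{equation}
There are now two cases.

\paragraph{First case: $(S,n)\equiv0$.}
Write $S=s_1I\gamma+s_0\gamma$ on $\Sigma$. By~\eqref{main}, Lemma~\ref{lrig} applies with
$k_0=z-s_0-\tau s_1$ and $k_1=u+s_1$. Hence, for some constants $\rho,\kappa,c$,
\[
s_1=\rho r-\kappa,\qquad s_0=\rho p+c,\qquad u=-s_1-2\rho r,\qquad z=s_0+\tau s_1+2\rho|I\gamma|^2,
\]
and therefore
\[
\beta=-s_1K\gamma+2\rho\bigl(rI\gamma-|I\gamma|^2\gamma\bigr)
=\rho\bigl(2I\gamma\times(I\gamma\times\gamma)-rK\gamma\bigr)+\kappa K\gamma .
\]
Here $\beta_0=-\tau s_1-2\rho|I\gamma|^2$. Since $\dd|I\gamma|^2\wedge\dd r\neq0$ in the octants,
\eqref{mucond} shows that $\mu\rho=0$.

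The transformation~\eqref{larmor} replaces $\beta$ by $\beta-\kappa K\gamma$ and $S$ by $S+\kappa I\gamma$.
Applying it and subtracting $cG$ from $F_2$, we may assume that $\kappa=c=0$. Then $b$ and $C$ are those
of~\eqref{case2} or~\eqref{case3}, and $S=\rho(rI\gamma+p\gamma)$.

It remains to find $V$. Put $W=V+\rho^2r^3/2$. By Theorems~\ref{t2} and~\ref{t3}, the system with $W=0$ has
an integral $\frac12M^2+(M,S)+R_0$ with the same $S$. So the terms of degree one in $\dot F_2=0$ give
\[
(M,\gamma\times\nabla W)=\dot R_0-\dot R .
\]
At $\omega=\gamma$ this says that $(\nabla W,n)=0$. Hence $2\dd W=\epsilon\,\dd r$ for a smooth function
$\epsilon$ on $\Sigma$, and by~\eqref{id2} the equation becomes $\epsilon\,\dd p=2\dd(R_0-R)$. Both
$\epsilon\,\dd r$ and $\epsilon\,\dd p$ are closed, so $\epsilon$ is constant. We obtain~\eqref{case2}
or~\eqref{case3}.

\paragraph{Second case: $(S,n)\not\equiv0$.}
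By~\eqref{mucond} and~\eqref{main} we have $\mu=0$, so $\beta=b$. The skew part of~\eqref{main} shows that
$(S,\dd\gamma)$ is closed. As $b$ is solenoidal, $u\,\dd r=2(S-b,\dd\gamma)$ is closed too, that is,
\begin{equation}\label{ur}
\dd u\wedge\dd r=0 .
\end{equation}
The terms of degrees one and zero in $\dot F_2=0$ are
\begin{equation}\label{low}
(M,\gamma\times\nabla V)+(S,b\times\omega)+\dot R=0,\qquad (S,\gamma\times\nabla V)=0 .
\end{equation}
We first work on the open set $\Omega\subset\Sigma$ where $(S,n)\neq0$.

At $\omega=\gamma$ the first equation gives $(\nabla V-uS,n)=0$. The second says that $\dd V$ is a
multiple of $(S,\dd\gamma)$. Together they give
\begin{equation}\label{pot}
\dd V=u\,(S,\dd\gamma),
\end{equation}
and so $\dd u\wedge(S,\dd\gamma)=0$. The forms $\dd r$ and $(S,\dd\gamma)$ are independent on $\Omega$.
In view of~\eqref{ur}, it follows that $\dd u=0$.

Put $\nu=gw$. By~\eqref{id3}, the second equation in~\eqref{main} and its exterior derivative are
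\begin{equation}\label{dS}
\dd S=z\,\dd\gamma+uN\dd\gamma+\nu\,\dd X,\qquad \dd z\wedge\dd\gamma+\dd\nu\wedge\dd X=0 .
\end{equation}
Substituting~\eqref{pot} and $b=S-uI\gamma-z\gamma$ in~\eqref{low} and using~\eqref{id1}, we find
\[
\dot R=u(S,\gamma\times M+I\gamma\times\omega)+z(S,\dot\gamma)=(S,\dot S)-\nu(S,\dot X).
\]
So $\nu(S,\dd X)$ is closed. The form $(S,\dd X)$ is closed as well. Indeed, its differential is the skew
part of $g^{-1}A_\gamma(zE+uN+wA_\gamma)\dd\gamma$, which vanishes because $N=(\tau+d)E-J$ and
$A_\gamma J\dd\gamma=\dd\gamma$. Hence the first of the equations
\[
\dd\nu\wedge(S,\dd X)=0,\qquad \dd\nu\wedge(\gamma,\dd X)=0
\]
holds. The second one is the scalar product of the second equation in~\eqref{dS} with $\gamma$.

The forms $(S,\dd X)$ and $(\gamma,\dd X)$ are independent on $\Omega$. This is because the vectors
$A_\gamma S$, $A_\gamma\gamma$ and $\gamma=A_\gamma I\gamma$ are linearly independent there. Therefore
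$\dd\nu=0$, and then~\eqref{dS} gives $\dd z=0$.

To pass from $\Omega$ to the whole sphere, let $Z\subset\Sigma$ be the set of points where the Taylor series
of $(S,n)$ is not zero. It is open, and $\Omega$ is dense in it. So on a connected component $Z_0$ of $Z$ the
functions $u,z,\nu$ are constant, and $S$ coincides with
\[
S^*=z\gamma+uN\gamma+\nu X+\alpha,\qquad \alpha\in\mathbb R^3 .
\]
The function $(S^*,n)$ is analytic on $S^2$ and not identically zero, so its Taylor series vanishes at no
point. At a boundary point of $Z_0$ in $\Sigma$ the Taylor series of $S$ and $S^*$ agree, so this point
belongs to $Z$, and hence to $Z_0$. Thus $Z_0=\Sigma$. By continuity, \eqref{pot} holds everywhere and
\[
b=uK\gamma+\nu X+\alpha .
\]
Finally, apply~\eqref{larmor} with $\kappa=u$. The new field is $\nu X+\alpha$, and the differential of the
new potential is $u(S-b-uI\gamma,\dd\gamma)=0$. We obtain~\eqref{case1}, and Theorem~\ref{t4} is
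proved. $\square$

\medskip
So, for the rolling triaxial sphere, quadratic integrability of~\eqref{eqm} forces $C$ to be a scalar
matrix. The system is then conservative and conformally Hamiltonian.

\subsection{Old and new cases in a uniform field}

We return to the field $b=B\gamma+\alpha$, with symmetric $B$, considered in Section~3 of~\cite{bt19}.

\begin{cor}\label{c1}
Let $d>0$ and let $I_1,I_2,I_3$ be pairwise distinct. The system~\eqref{eqm} with $b=B\gamma+\alpha$ is
quadratically integrable if and only if, for some $\lambda,\kappa\in\mathbb R$,
\[
C=\lambda E,\qquad B=\lambda E+\kappa\bigl((\tr J)E-2J\bigr),
\]
and, up to a constant in $V$, either $\alpha=0$ and $V=\frac12\epsilon(\gamma,I\gamma)$ for some
$\epsilon\in\mathbb R$, or
\[
V=\kappa(\alpha,\gamma)-\tfrac12\kappa^2(\gamma,I\gamma).
\]
\end{cor}

\noindent\emph{Proof.} For an affine field $b$, and for all equivalent fields, $e$ is a polynomial of degree
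at most two. In~\eqref{case1} and~\eqref{case2} we have $e=\nu(1-g)/d+(\alpha,\gamma)$ and $e=\rho r^2$
respectively. On a coordinate great circle, neither $g$ nor $r^2$ is a trigonometric polynomial of degree
at most two. Hence $\nu=0$ in the first family and $\rho=0$ in the second. It remains to
invert~\eqref{larmor} and~\eqref{gauge}. $\square$

\medskip
These are the cases of Kozlov and Markeev seen from a rotating frame. In particular, the nonlinearity of
the field in Theorem~\ref{t1} cannot be avoided. The corollary also applies to the systems
of~\cite[Theorem~5]{bt19}, which have an invariant measure and the integral $M^2$. Unless $C$ is
scalar, they have no further independent quadratic integral.

We close with the last integrable case of~\cite{bt19}, which lies outside Theorem~\ref{t4}. There $d=0$,
$A=aE$, $\alpha=0$, $V=0$, the matrices $B=\diag(b_1,b_2,b_3)$ and $C=\diag(c_1,c_2,c_3)$ are diagonal, and
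\[
b_i=\frac{\ell_jc_k-\ell_kc_j}{\ell_j-\ell_k},\qquad \sum(\ell_j-\ell_k)\ell_ic_i=0 .
\]
Here $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$, and the $\ell_i$ are distinct and nonzero.
Borisov and Tsiganov expected this system to be reducible to the Steklov--Lyapunov case. It is in fact
much more degenerate.

The second condition means that $C=\lambda E+C_0$, where $C_0$ is proportional to
$\diag(\ell_1^{-1},\ell_2^{-1},\ell_3^{-1})$. The first one then gives $B=(\lambda+\tr C_0)E-C_0$.
By~\eqref{cross},
\[
\dot M=a(B\gamma\times M+CM\times\gamma)=aC_0(\gamma\times M)=C_0\dot\gamma .
\]
So the vector $m=M-C_0\gamma$ is constant, and $\gamma$ obeys the Zhukovsky--Volterra equation
\[
\dot\gamma=a\,\gamma\times(C_0\gamma+m),
\]
which has the integral $(\gamma,C_0\gamma)+2(m,\gamma)$. Almost all motions are therefore periodic. No change of
variables and time can turn this system into a Steklov--Lyapunov system that has nonresonant
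two-dimensional invariant tori.

\section{Conclusion}

The Steklov--Rubanovsky case survives the nonholonomic constraint, provided that the field is divided by
Chaplygin's reducing multiplier. Up to equivalence, this case and the extended Brun--Kozlov family are the
only quadratically integrable cases of the rolling triaxial sphere in the model~\eqref{eqm}. An anisotropic
magnetization $C\omega$ is compatible with quadratic integrability of a triaxial body only in the holonomic
family~\eqref{case3}. That family extends to the rolling sphere if the magnetization is taken to be linear
in the angular momentum.

Theorem~\ref{t4} does not cover integrals of higher degree, integrals that exist on a single level of the
area integral, or dynamically symmetric spheres. It would also be interesting to find separation variables
for the systems of Theorems~\ref{t1} and~\ref{t3}.

\end{document}
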